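# Two-loop Aging in Model C: Energy Conservation Changes the Critical Fluctuation-Dissipation Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a scalar order parameter coupled to a conserved density (Model C) and quenched to its critical point. The universal long-time limit $X^\infty$ of its fluctuation-dissipation ratio is computed in closed form up to second order in $\epsilon=4-d$. At first order it is known to coincide with that of the purely dissipative Model A, and it has been an open question whether this persists. It does not: $1/(2X^\infty_C)-1/(2X^\infty_A)=0.143044\,\epsilon^2+O(\epsilon^3)$.

## I. INTRODUCTION

A ferromagnet quenched from high temperature to its critical point never equilibrates. Its response $R(t,s)$ and correlation $C(t,s)$ depend on both the waiting time $s$ and the observation time $t$, a behavior known as aging [1]. The departure from equilibrium is measured by the fluctuation-dissipation ratio (FDR) [2], whose limit

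$$X^\infty=\lim_{s\to\infty}\lim_{t\to\infty}\frac{R(t,s)}{\partial_sC(t,s)}\tag{1.1}$$

is a universal amplitude ratio [3]. We work at zero momentum and absorb the temperature in $R$. It was argued in Ref. [4] that local quantities give the same limit.

Critical relaxation can be treated by the field theory of Janssen, Schaub and Schmittmann [5]. In this way Calabrese and Gambassi obtained $X^\infty$ for Model A at one [4] and two loops [6]. The functional renormalization group has since been applied to the same problem [7].

Less is known when the order parameter is coupled to a conserved density such as the energy (Model C [8]). Oerding and Janssen renormalized its relaxation from a prepared state [9], and Calabrese and Gambassi computed its FDR at one loop [10]. Among the $O(N)$ models with integer $N\ge1$, only $N=1$ has genuine Model C dynamics in three dimensions. In exactly this case they found the Model A value, although the two models have different dynamic exponents at the same order. Whether this equality is accidental was left open in Refs. [1,10], and we know of no later calculation.

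Here we settle the question by a two-loop calculation for $N=1$. We find

$$\frac1{2X^\infty_C}=\frac1{2X_A^\infty}+c\,\epsilon^2+O(\epsilon^3)=1+\frac\epsilon{12}+0.207864\,\epsilon^2+O(\epsilon^3),\tag{1.2}$$

$$c=\frac1{18}\Big[\frac{19\pi^2}{12}-22\,{\rm Li}_2(\tfrac13)-\frac{19}2\ln^23+4\ln2\ln3+34\ln2-\frac{35}2\ln3-\frac{11}{12}\Big]=0.143044 .\tag{1.3}$$

Section II introduces the model and expresses $X^\infty$ through a one-time quantity. Section III computes this quantity, and Section IV discusses the result. The Appendices contain the time integrations, the momentum integrals and the fixed-point ratio of time scales.

## II. MODEL C

The order parameter $\varphi$ and the conserved density $m$ obey

$$\partial_t\varphi=-\Omega\frac{\delta\mathcal H}{\delta\varphi}+\xi,\qquad \partial_tm=\Omega\rho\nabla^2\frac{\delta\mathcal H}{\delta m}+\xi_m,$$

$$\mathcal H=\int d^dr\Big[\tfrac12(\nabla\varphi)^2+\frac g{4!}\varphi^4+\tfrac12m^2+\frac\gamma2m\varphi^2\Big].\tag{2.1}$$

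The Gaussian white noises satisfy the Einstein relations, and the critical mass is zero in dimensional regularization. We start from $\varphi=m=0$. This is the stable fixed point of short-range initial conditions when the specific-heat exponent $\alpha$ is positive [5,9].

We absorb $(4\pi)^{-d/2}$ in $g$ and in $w=\gamma^2$. The static coupling is $u=g-3w$. We write $\delta=\epsilon/2$, denote the Dirac function by $\delta_D$, and abbreviate

$$l_2=\ln2,\quad l_3=\ln3,\quad L=3\ln\tfrac43,\quad\zeta_2=\pi^2/6,\quad\Lambda={\rm Li}_2(\tfrac13).$$

In minimal subtraction, and in this normalization, the one-loop relations between bare and renormalized parameters at $\rho=1$ are [11–13]

$$u_0=u\Big(1+\frac{3u}{\epsilon}\Big),\quad w_0=w\Big(1+\frac{2u+w}{\epsilon}\Big),\quad\Omega_0=\Omega\Big(1+\frac w\epsilon\Big),\quad\rho_0=\rho .\tag{2.2}$$

The stable fixed point is

$$u^*=\frac\epsilon3+\frac{17\epsilon^2}{81}+O(\epsilon^3),\quad w^*=\frac\epsilon3+O(\epsilon^2),\quad\frac2{1+\rho^*}=1-\frac7{18}(2L-1)\epsilon+O(\epsilon^2).\tag{2.3}$$

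The two-loop flow of $\rho$ is due to Folk and Moser [12]. We rederive the last relation in Appendix C.

From now on $\Omega_0=1$, and parameters are bare until Sec. III C. With $x$ a squared momentum, the free propagators of $\varphi$ are

$$R_x(t,s)=\theta(t-s)e^{-x(t-s)},\qquad C_x(t,s)=\frac{e^{-x|t-s|}-e^{-x(t+s)}}x,\qquad a_x(s)\equiv C_x(s,s).$$

At $\rho=1$ the propagators of $m$ are $xR_x$ and $xC_x$. Loop integrals are normalized by $\int_xe^{-x\lambda}=\lambda^{-d/2}$, so the tadpole is

$$T(s)=\int_xa_x(s)=-\frac{(2s)^{\delta-1}}{1-\delta}.$$

### A. Scaling forms

The short-time expansion [5,9] implies that for $t\gg s$

$$R(t,s)\simeq f(t)\tilde\sigma(s),\qquad C(t,s)\simeq f(t)\sigma(s),$$

with the same function $f$. At the fixed point $\tilde\sigma\propto s^{-\theta}$ and $\sigma\propto s^{1-\theta}$. Hence $X^\infty=\tilde\sigma/\sigma'$.

Let $\Sigma$ be the self-energy at zero momentum, and $D$ the loop correction to the noise kernel. We let the later time tend to infinity in the Dyson equations. Intermediate times of the same order do not contribute, because both kernels decay at least as the inverse square of their later argument, up to logarithms. We obtain

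$$-\tilde\sigma'(s)=\int_s^\infty ds'\,\tilde\sigma(s')\Sigma(s',s),\qquad\sigma'=2\tilde\sigma-F,$$

$$F(t)=-\int_0^tds\,\Sigma(t,s)\sigma(s)-\int_0^\infty ds\,D(t,s)\tilde\sigma(s).\tag{2.4}$$

This is the long-time limit of the equation-of-motion identity used in Ref. [6]. Normalizing $\tilde\sigma(1)=1$, we have at the fixed point

$$\frac1{2X^\infty}=1-\frac{F(1)}2 .\tag{2.5}$$

Thus only one number is needed, rather than the full two-time functions.

## III. TWO-LOOP FDR

Each loop carries a factor $(2t)^\delta$. We set $t=1$ after taking derivatives and absorb $2^\delta$ in the couplings. At zeroth order $\tilde\sigma=1$ and $\sigma=2s$. Since $\rho^*=1+O(\epsilon)$, the two-loop terms are needed only at $\rho=1$.

### A. One-loop kernels and their iteration

With $\kappa=(1-\rho)/(1+\rho)$ and $t\ge s$, the one-loop kernels [10] read

$$\Sigma=-\frac g2T(t)\delta_D(t-s)+w(1+\rho)^{\delta-1}\Big[(t-s)^{\delta-2}-\sum_\pm\frac{1\pm\kappa}2(t\mp\kappa s)^{\delta-2}\Big],$$

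$$D=\frac{w(1+\rho)^{\delta-1}}{1-\delta}\Big[(t-s)^{\delta-1}+(t+s)^{\delta-1}-\sum_\pm(t\mp\kappa s)^{\delta-1}\Big].$$

The brackets are even in $\kappa$, so to first order in $\rho-1$ only the prefactors vary. At $\rho=1$ the moments $\int ds\,s^p\,\Sigma(1,s)$ and $\int ds\,s^pD(1,s)$ are

$$\hat\Sigma(p)=\frac g{4(1-\delta)}+\frac w2\Big[B(p+1,\delta-1)-\frac1{p+1}\Big],$$

$$\hat D(p)=\frac w{2(1-\delta)}\Big[B(p+1,\delta)+B(\delta,-p-\delta)+B(p+1,-p-\delta)-\frac2{p+1}+\frac2{p+\delta}\Big],$$

where $B$ is Euler's beta function. The first-order term $F_1=-2\hat\Sigma(1)-\hat D(0)$, with the dependence on $\rho$ restored, is

$$F_1=-\frac u2-\frac\delta2(u+w)+\frac{3w}2\Big(\frac2{1+\rho}-1\Big)\tag{3.1}$$

to the accuracy required. At $\delta=0$ and $\rho=1$ only $u$ survives. This is the coincidence found in Ref. [10].

To first order, Eq. (2.4) is solved by

$$\tilde\sigma=1-\theta_0\frac{s^\delta-1}\delta,\qquad\sigma'=2\tilde\sigma-F_1s^\delta,\qquad\theta_0=\frac{g-2w}{4(1-\delta)} .$$

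Inserting these corrections in the one-loop kernels gives

$$F_{\rm it}=\theta_0\frac{\phi(\delta)-\phi(0)}\delta+F_1\frac{\hat\Sigma(1+\delta)}{1+\delta},\qquad\phi(p)=\frac{2\hat\Sigma(1+p)}{1+p}+\hat D(p).$$

For $\delta\to0$ the function $\phi$ is finite:

$$\phi(p)=\frac g{2(1+p)}+w\Big[\frac1p-\frac\pi2\cot\frac{\pi p}2-\frac1{p+1}-\frac1{(p+1)(p+2)}\Big].$$

Therefore

$$F_{\rm it}=-\frac{g^2}4+gw\Big(\frac1{4\delta}+\frac{27}{16}+\frac{\zeta_2}8\Big)-w^2\Big(\frac3{4\delta}+\frac52+\frac{\zeta_2}4\Big).\tag{3.2}$$

### B. Two-loop diagrams

The quantity $F$ is the derivative with respect to $\tilde\sigma$ of the loop part of the effective action, taken in the uniform background $(\sigma,\tilde\sigma)$. The density has no background because it is conserved.

We use a ghost-free version of the superfield notation [13,14], with the Itô prescription. A point $i$ stands for $(t_i,\vartheta_i)$, where the $\vartheta_i$ commute, $\vartheta_i^2=0$ and $\int d\vartheta\,\vartheta=1$. The background is $J=\sigma+\vartheta\tilde\sigma$, and the free propagator is

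$$G^x_{12}=C_x(t_1,t_2)+\vartheta_2R_x(t_1,t_2)+\vartheta_1R_x(t_2,t_1).$$

The two-loop effective action is

$$\Gamma_2=\frac g8\int G_{\varphi\varphi}^2-\iint\Big[\frac{g^2}{12}J_1J_2G_{\varphi\varphi}^3+\frac{g\gamma}2J_1G_{\varphi m}G^2_{\varphi\varphi}+\frac w4\big(G_{mm}G^2_{\varphi\varphi}+2G_{m\varphi}G_{\varphi m}G_{\varphi\varphi}\big)\Big].\tag{3.3}$$

To second order in $J$,

$$G_{\varphi\varphi}=G-\tfrac g2GJ^2G+wxGJGJG,\qquad G_{mm}=xG+wx^2GJGJG,$$

$$G_{\varphi m}=\gamma K,\qquad K\equiv-xGJG .$$

Let $x,y,y'$ be the squares of three momenta summing to zero, and set

$$Y=y+y',\qquad E=x+Y,\qquad\Delta=Y^2-x^2 .$$

From here on $\langle\cdots\rangle$ denotes the two-loop momentum integral, which is symmetric in $x,y,y'$. Let the point $0$ be $(t,\vartheta=0)$ and put $\Pi=G^yG^{y'}$. Lines without a superscript carry $x$. Differentiating Eq. (3.3) gives

$$\begin{aligned}F_2=\Big\langle&-\int_1\Big[\frac{g^2}6J_1G_{01}+\frac{gw}2K_{01}\Big]\Pi_{01}-\int_1a_y(t_1)\Big[\frac{g^2}4\sigma(t)G_{01}+\frac{gw}2K_{01}\Big]G_{01}\\&+\frac{gw}4\int_{12}\big[2xJ_1+Y\sigma(t)\big]G_{01}G_{02}\Pi_{12}\\&+\frac{w^2}2\int_{12}\Big[EK_{01}G_{02}\Pi_{12}+xG_{01}G_{02}\big(K^yG^{y'}+G^yK^{y'}\big)_{12}\Big]\Big\rangle .\end{aligned}\tag{3.4}$$

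The key simplification is that the background insertion can be done explicitly. In the shifted times $s_i=t_i+\vartheta_i/2$ we have $J=2s$ and

$$G_{12}=e^{x(\vartheta_1+\vartheta_2)/2}C_x(s_1,s_2)-\tfrac12\vartheta_1\vartheta_2\,\delta_D(s_1-s_2),$$

$$K_{12}=e^{x(\vartheta_1+\vartheta_2)/2}\big[\ell_1+\ell_2+x(\vartheta_1s_1+\vartheta_2s_2)\big]C_x(s_1,s_2),\qquad\ell=s^2\partial_s-s .\tag{3.5}$$

The first line is verified by expanding in $\vartheta$. The second follows from the first and from

$$-2x^2\int_0^\infty ds\,s\,C_x(s_1,s)C_x(s,s_2)=(\ell_1+\ell_2)C_x(s_1,s_2).$$

Indeed, both sides vanish at $s_1=0$, decay at large $s_1$, and are mapped to $-4x^2s_1C_x$ by $x^2-\partial_1^2$. The operator $\ell$ generates the projective transformations of time familiar from local scale invariance [15]. Here it is used only as an identity for the free propagator.

We introduce the functions of $s$

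$$h=C_x(t,s),\quad R=R_x(t,s),\quad n=a_ya_{y'},\quad A=a_y+a_{y'},\quad\mathcal S=(C_xC_yC_{y'})(t,s).$$

Unmarked integrals run over $s>0$. We also define

$$(M_0,M_1,M_2)=\iint ds_1ds_2\,\big(h(s_1),\,s_1h(s_1),\,s_1^2h'(s_1)\big)\,h(s_2)\,(C_yC_{y'})(s_1,s_2),$$

and the combinations

$$\Xi_0=\tfrac14E^2M_0-\tfrac12\!\int\! Ah^2,\qquad\Xi_1=x\Big[\tfrac12E^2M_1-\!\int\! sAh^2\Big],$$

$$\Xi_2=\tfrac14E\big[\Delta M_2-(\Delta+4x^2)M_1\big]-xE^2M_1-\tfrac12E\!\int\! Ah\,\ell h-\tfrac12x\!\int\! h^2(s^2\partial_s-2s)A .$$

The $\vartheta$ integrations are now immediate. They are carried out in Appendix A and give

$$\begin{aligned}F_2={}&-g^2\Big[\frac{Z_1}6+\frac{\bar U_0}2\Big]+w^2\Big[\frac{\langle\Xi_2\rangle}2-\frac{3-\epsilon}4\langle E\Xi_0\rangle\Big]\\&+gw\Big[\frac{Z_1}4+\frac{4-\epsilon}{12}Z_0+\frac{\langle\Xi_1+Y\Xi_0\rangle}2-\frac{\bar V_2}2+\frac{\bar H}8+\frac{T^2}2+\frac{3-\epsilon}4\bar U_0\Big],\end{aligned}\tag{3.6}$$

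where

$$Z_j=\Big\langle E\!\int\! s^j\mathcal S\Big\rangle,\quad\bar U_0=\Big\langle\int\! AhR\Big\rangle,\quad\bar V_2=\Big\langle\int\! s^2AR^2\Big\rangle,\quad\bar H=\Big\langle\int\! Ah^2\Big\rangle .$$

Up to $O(\epsilon)$, Appendices A and B yield

$$\begin{aligned}&T^2=\tfrac14,\qquad\bar U_0=-\tfrac1{2\delta}-1,\qquad\bar V_2=\tfrac1{4\delta}+\tfrac34,\qquad\bar H=-\zeta_2,\\
&Z_0=-\tfrac3\delta-9-6l_2+6l_3,\\
&Z_1=-\tfrac3\delta-9+6l_2+\tfrac92\zeta_2-9\Lambda-\tfrac92l_3^2,\\
&\langle E\Xi_0\rangle=-\tfrac7{2\delta}-\tfrac{15}2+l_2,\\
&\langle Y\Xi_0\rangle=-\tfrac3{2\delta}-\tfrac52+4l_2-3l_3,\\
&\langle\Xi_1\rangle=-\tfrac7{2\delta}-\tfrac{55}6-\tfrac{17}3l_2+\tfrac{15}2l_3-\tfrac{13}4\zeta_2+\tfrac{17}2\Lambda+\tfrac{11}4l_3^2-4l_2l_3,\\
&\langle\Xi_2+2\Xi_1\rangle=\tfrac{11}{4\delta}+\tfrac{65}{12}+\tfrac{29}6l_2-5l_3+\tfrac32\zeta_2 .\end{aligned}\tag{3.7}$$

### C. Renormalization and fixed-point value

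Adding Eqs. (3.2) and (3.6) and setting $g=u+3w$, we find

$$F_{\rm it}+F_2=\frac{3u^2}{4\delta}+f_1u^2+f_2uw+f_3w^2,\tag{3.8}$$

$$\begin{aligned}f_1&=\tfrac74-l_2-\tfrac34\zeta_2+\tfrac32\Lambda+\tfrac34l_3^2=1.277684,\\
f_2&=\tfrac{41}{48}-\tfrac{22}3l_2+\tfrac{17}4l_3-5\zeta_2+11\Lambda+\tfrac{19}4l_3^2-2l_2l_3=0.453872,\\
f_3&=\tfrac1{16}-\tfrac{17}3l_2+\tfrac{11}4l_3-\tfrac92\zeta_2+11\Lambda+\tfrac{19}4l_3^2-2l_2l_3=-0.008000 .\end{aligned}$$

The poles of the $g^2$, $gw$ and $w^2$ terms have combined into $3(g-3w)^2/4\delta$. This is exactly what the counterterm of $u$ in Eq. (3.1) cancels, which provides three independent checks.

We now insert Eq. (2.2). Times appear as $\Omega_0t$, so $F_1$ is also multiplied by $(\Omega_0/\Omega)^\delta=1+w/2$. The renormalized result is

$$F=-\frac u2-\frac\delta2(u+w)+\frac{3w}2\Big(\frac2{1+\rho}-1\Big)+\Big(f_1-\frac34\Big)u^2+\Big(f_2-\frac34\Big)uw+\Big(f_3-\frac14\Big)w^2 .\tag{3.9}$$

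For $w=0$ and $u=u^*$, Eq. (2.5) gives

$$\frac1{2X_A^\infty}=1+\frac\epsilon{12}+\Big[\frac{17}{324}+\frac1{12}-\frac{f_1}{18}\Big]\epsilon^2=1+\frac\epsilon{12}+0.064820\,\epsilon^2 .$$

This reproduces the Model A result of Ref. [6], where the coefficient is $(43/24-0.0415)/27$. It is a check on the finite parts.

At the fixed point (2.3), the terms of Eq. (3.9) that contain $w$ add up to

$$F_C-F_A=\frac{\epsilon^2}9\Big[f_2+f_3-\frac74-\frac74(2L-1)\Big]=\frac{\epsilon^2}9\Big[f_2+f_3-\frac72L\Big].$$

Hence $c=(\frac72L-f_2-f_3)/18$, which is Eq. (1.3).

## IV. CONCLUSIONS

We have computed the limit FDR of the scalar Model C to second order in $\epsilon$. Its one-loop equality with the Model A value is an accident of the point $\rho=1$. Sufficiently close to four dimensions $X_C^\infty<X_A^\infty$, so the conservation law takes the system further from equilibrium. The derivation is perturbative and relies on the renormalizability and short-time expansion of Refs. [5,9].

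At $\epsilon=1$, truncating the series for $1/X^\infty$ gives $X_C^\infty\simeq0.39$, and truncating the series for $X^\infty$ gives $0.36$. The same truncations give $0.435$ and $0.429$ for Model A. The Model C figures are only indicative, because the second-order term exceeds the first. They may also overstate the difference, since $w^*=\epsilon/3$ is about twice the three-dimensional value of $\alpha/\nu$.

The prediction could be tested in the Ising antiferromagnet with conserved magnetization [16]. Initial fluctuations of the conserved density should be suppressed in such a test, as their effect decays only like $t^{-\alpha/\nu z}$. We have not determined the two-loop scaling functions, nor the FDR for $N\neq1$.

## APPENDIX A: TIME INTEGRATIONS

**Identities.** Let $\mathcal D=x+\frac12\partial_s$. We use $(x+\partial_s)h=2R$ and $n'=2A-2Yn$. They imply

$$E\!\int\! nf=\int\! n\,\mathcal Df+\int\! Af,\tag{A1}$$

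$$\mathcal Dh^2=2hR,\qquad\mathcal D(hR)=R^2+xhR-\tfrac12a_x\delta_D(s-t),\qquad\mathcal DR^2=2xR^2-\tfrac12\delta_D(s-t),$$

$$\mathcal D(h\,\ell h)=2s^2R^2-(xs+\tfrac12)h^2-t^2a_x\delta_D(s-t).$$

**Derivation of Eq. (3.6).** At a vertex with lines $x,y,y'$, the $\vartheta$ integral either gives $E/2$ or picks an explicit $\vartheta$ in Eq. (3.5). The contact term of $\Pi$ is $-\frac12\vartheta_1\vartheta_2A\,\delta_D$. Without their coupling prefactors, the terms of Eq. (3.4) are as follows.

- $J_1G_{01}\Pi_{01}$ gives $Z_1$.
- $K_{01}\Pi_{01}$, symmetrized over the three lines and integrated by parts, gives $\frac16[(t^2\partial_t-3t)Z_0-3Z_1]$.
- $a_yG_{01}^2$ gives $\bar U_0$.
- $a_yK_{01}G_{01}$ gives $\big\langle\int a_y[\mathcal D(h(\ell+\ell_t)h)+xsh^2]\big\rangle=\bar V_2-\frac14\bar H-t^2T^2+(\frac12t^2\partial_t-t)\bar U_0$.
- The second line gives $2\Xi_1+2tY\Xi_0$.
- $EK_{01}G_{02}\Pi_{12}$ gives $E\big[\frac14E^2(M_2-M_1)+\frac12ExM_1-\frac12\int Ah\,\ell h\big]+(\frac12t^2\partial_t-t)E\Xi_0$.
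- The last term, integrated by parts, gives $x\big[-\frac12E^2M_2+(EY-2E^2)M_1-\frac12\int h^2(s^2\partial_s-2s)A\big]$.

The last two items sum to $\Xi_2+(\frac12t^2\partial_t-t)E\Xi_0$. Since $Z_0$, $\bar U_0$ and $\langle E\Xi_0\rangle$ are proportional to $t^{\epsilon-1}$, Eq. (3.6) follows.

**Reduction of the $\Xi_j$.** Define

$$\mathcal Gf(s)=\int_s^\infty ds'\,e^{-Y(s'-s)}f(s'),\qquad r=\theta(t-s)e^{-Y(t-s)} .$$

For $s_1>s_2$ we have $(C_yC_{y'})(s_1,s_2)=e^{-Y(s_1-s_2)}n(s_2)$. Hence

$$M_0=2\!\int\! nh\,\mathcal Gh,\quad M_1=\int\! nh\,(2s\,\mathcal Gh+\mathcal G^2h),\quad M_2=\int\! n\,[s^2h'\mathcal Gh+h\,\mathcal G(s^2h')] .$$

Let $I$ be the region $t>s_1>s_2>0$, and put $\omega=R(s_1)h(s_2)(C_yC_{y'})(s_1,s_2)$. Then

$$E\,\mathcal Gh=h+2\mathcal GR,\qquad(E-2x)\!\int_If\omega=\int_I(\partial_1f)\,\omega+\int\! f(s,s)\,nhR-\int_0^t\! f(t,s)\,\mathcal S .$$

Together with Eq. (A1), these give

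$$\Xi_0=2\!\int\! nhR+2x\!\int_I\omega-\int_0^t\mathcal S,$$

$$\Xi_1=x\Big[\int\! nh^2+4\!\int\! s\,nhR+2\!\int_I\big(1+x(s_1+s_2)\big)\omega-\int_0^t(t+s)\mathcal S\Big].\tag{A2}$$

For $\Xi_2$ we use $\mathcal Gh'=Y\mathcal Gh-h$, the relation $\Delta\mathcal Gh=(Y+\partial_s)h-2r$, and its $Y$-derivatives

$$\Delta\mathcal G^2h=2Y\mathcal Gh-h-2(t-s)r,\qquad\Delta\mathcal G^3h=2Y\mathcal G^2h-\mathcal Gh-(t-s)^2r .$$

With $Q=\int nr\,[s^2h'+(Yt^2+t-s)h]$, they yield

$$\Delta M_2-(\Delta+4x^2)M_1=\int\! n\big[s^2(h'^2+x^2h^2)+2Yh\,\ell h-h^2-4x^2s\,h\,\mathcal Gh\big]-2Q .$$

Applying Eq. (A1) twice, we obtain

$$\begin{aligned}\Xi_2+2\Xi_1={}&\int\! n\big[2(xs^2+s)R^2-(2xs+1)hR\big]-2x^2\!\int_Is_2\,\omega+\int\! A\big[2s^2R^2-\tfrac12h^2\big]\\&-t^2\big[1+(\tfrac12E-x)a_x(t)\big]n(t)-\tfrac12EQ .\end{aligned}\tag{A3}$$

**Master integrals.** We define

$$P=\langle a_xn\rangle_{s=t},\qquad S_j=\Big\langle\int_0^ts^j\mathcal S\Big\rangle,\qquad H=\Big\langle x\!\int\! nh^2\Big\rangle,$$

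$$U_j=\Big\langle\int\! s^jnhR\Big\rangle,\qquad V_j=\Big\langle\int\! s^jnR^2\Big\rangle,\qquad W[f]=\Big\langle\int_If\omega\Big\rangle .$$

For $s<t$, the products $hR$, $R^2$ and $\omega$ depend on $t$ only through $e^{-2xt}$, and $\mathcal S$ only through $e^{-Et}$. Factors of $2x$ or $E$ can therefore be traded for $t$-derivatives, which homogeneity fixes. At $t=1$, for $f$ homogeneous of degree $j$,

$$e_j\equiv\Big\langle E\!\int_0^1\! s^j\mathcal S\Big\rangle=P-(j+\epsilon)S_j,\qquad q\equiv\langle Ea_xn\rangle=3T^2+\tfrac12(1-\epsilon)P,$$

$$\Big\langle E^2\!\int_0^1\!\mathcal S\Big\rangle=q+(1-\epsilon)e_0,$$

$$2\Big\langle x\!\int\! s^jnhR\Big\rangle=P-(j+\epsilon)U_j,\qquad2\Big\langle x\!\int\! s^2nR^2\Big\rangle=T^2-(1+\epsilon)V_2,$$

$$2\Big\langle x\!\int_If\omega\Big\rangle=\Big\langle\int_0^1\! f(1,s)\mathcal S\Big\rangle-(j+1+\epsilon)W[f],$$

$$2\Big\langle x^2\!\int_If\omega\Big\rangle=\frac13\Big\langle E\!\int_0^1\! f(1,s)\mathcal S\Big\rangle-(j+\epsilon)\Big\langle x\!\int_If\omega\Big\rangle .$$

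In $\langle EQ\rangle$, permutation symmetry allows $nrh'\to\frac13\partial_s\mathcal S$ and $Y\to\frac23E$. The $W[f]$ are finite and the $S_j$ have only simple poles. Up to $O(\epsilon)$ we thus find

$$\begin{aligned}\langle x\Xi_0\rangle={}&P-\epsilon U_0-\tfrac12\epsilon S_0,\\
\langle E\Xi_0\rangle={}&2V_0-2\epsilon U_0+2\bar U_0,\\
\langle\Xi_1\rangle={}&H-2(1+\epsilon)U_1+2P+\tfrac12(1-\epsilon)S_0-\tfrac12(1+\epsilon)S_1+W[s_1+s_2-1],\\
\langle\Xi_2+2\Xi_1\rangle={}&2V_1-(1+\epsilon)V_2+(1+\epsilon)U_1-U_0-2T^2-\tfrac13(5-2\epsilon)P\\&+\tfrac56\epsilon S_0-W[s_2]+2\bar V_2-\tfrac12\bar H .\end{aligned}\tag{A4}$$

## APPENDIX B: MOMENTUM INTEGRALS

**Factorized integrals.** The inner loop replaces $A$ by $2T(s)$. This gives

$$\bar U_0=-\frac{B(\delta,\delta)-1/\delta}{2(1-\delta)^2},\qquad\bar V_2=-\frac{B(2+\delta,\delta-1)}{4(1-\delta)},\qquad\bar H=2\int_0^1\frac{ds}s\ln(1-s^2).$$

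**The bubble.** Let $s_\pm=s_1\pm s_2$ and write $C_y=\int_{s_-}^{s_+}d\lambda\,e^{-y\lambda}$. In $d=4$ the inner loop of $C_yC_{y'}$ is

$$\int_0^\infty d\mu\,e^{-x\mu}\sum_{i=1}^3c_i\Big(\frac1\mu-\frac1{\mu_i}\Big)_+,\qquad c_i=(1,-2,1),\quad\mu_i=\Big(\frac{s_+}2,\frac{s_+s_-}{s_++s_-},\frac{s_-}2\Big).\tag{B1}$$

At equal times we split off the equilibrium part $1/yy'$ and keep it in $d$ dimensions. The inner loop of $n(s)$ is then

$$\frac{\Gamma(\delta)\Gamma(1-\delta)^2}{\Gamma(2-2\delta)}\,x^{-\delta}-\int_0^\infty\frac{d\mu\,e^{-x\mu}}{\max(s,\mu)} .\tag{B2}$$

We mark the contributions of the second term with a tilde. Using $\int h^2=(1-e^{-2x})/x^3-2e^{-2x}/x^2$ for $H$, and setting

$$k=\frac{\Gamma(1+\delta)\Gamma(1-\delta)}{\delta(1-\delta)(1-2\delta)},$$

we obtain

$$P=-\frac k2+\tilde P,\qquad H=k\Big(\frac1\epsilon-1\Big)+\tilde H,$$

$$U_0=\frac k2\Big(\frac1\epsilon-1\Big)+\tilde U_0,\qquad U_1=\frac k2\Big(\frac1{\epsilon(1+\epsilon)}-\frac12\Big)+\tilde U_1,$$

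$$V_0=-\frac k4+\tilde V_0,\qquad V_1=-\frac k{4\epsilon}+\tilde V_1,\qquad V_2=-\frac k{2\epsilon(1+\epsilon)}+\tilde V_2 .$$

The integrals $\tilde U_j$ and $\tilde H$ are finite. With $\psi(\lambda,s)=s^{-1}\ln(1+s/\lambda)+\lambda^{-1}\ln(1+\lambda/s)$, they are

$$\tilde U_j=-\int_0^1ds\,s^j\,[\psi(2-2s,s)-\psi(2,s)],$$

$$\tilde H=-\int_0^\infty ds\,[\psi(2|1-s|,s)-2\psi(2\max(1,s),s)+\psi(2+2s,s)] .$$

All dilogarithms reduce to $\Lambda$ by their standard functional equations, and

$$\begin{aligned}\tilde U_0&=-\tfrac54\zeta_2+\Lambda+\tfrac12l_3^2-l_2l_3+\tfrac32l_3-l_2,\\
\tilde U_1&=-\tfrac34\zeta_2+\tfrac94l_3-2l_2-\tfrac12,\\
\tilde H&=-\tfrac74\zeta_2+\tfrac32\Lambda-\tfrac34l_3^2+3l_3-2l_2 .\end{aligned}$$

The second term of Eq. (B2) behaves as $2T(s)/x$ at large $x$. This produces a simple pole in $\tilde P$ and $\tilde V_j$. Subtracting this term in $d$ dimensions gives

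$$\tilde P=-\frac1\delta-2+\int_0^1dv\Big[\frac1v-\frac{\ln(1+2v)}{2v^2}\Big]=-\frac1\delta-3+\frac32l_3,$$

$$\tilde V_j=-\frac1{2\delta}-1+\int_0^1dv\Big[\frac1{2v}-\frac{(1-v)^j}{4v^2}\ln\frac{1+v}{1-v}\Big].$$

Thus

$$\tilde V_0=-\tfrac1{2\delta}-\tfrac32+\tfrac12l_2,\qquad\tilde V_1=\tilde V_0+\tfrac38\zeta_2,\qquad\tilde V_2=\tilde V_0+\tfrac34\zeta_2-\tfrac12l_2 .$$

**The sunset.** In $d=4$ we have $\langle\mathcal S\rangle=\chi(v)/|t-s|$, where $v=|t-s|/(t+s)$ and

$$\chi(v)=3\,[v\ln3v-(2v+1)\ln(2v+1)+(v+2)\ln(v+2)-l_3].$$

Hence $\epsilon S_j=\chi(0)=L$ at leading order, and $Z_0=2P-L$. The remaining combinations are

$$\tfrac12(S_0-S_1)=\int_0^1\frac{\chi\,dv}{(1+v)^2}=L-3\zeta_2+9\Lambda+\tfrac92l_3^2-6l_2l_3,$$

$$Z_1-2P+L=\int_0^1dv\,\chi\Big[\frac2{1-v^2}+\frac2{(1+v)^2}\Big]=2L+\tfrac92\zeta_2-9\Lambda-\tfrac92l_3^2 .$$

Both are evaluated by two integrations by parts, using $\chi(1)=\chi'(1)=0$ and the fact that $\chi''$ is rational.

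**The two-time integrals.** From Eq. (B1),

$$W[f]=\int_If\sum_ic_i\,[\Phi(2-s_-,\mu_i)-\Phi(2-s_+,\mu_i)],\qquad\Phi(\lambda,\mu)=\Big(\frac1\lambda+\frac1\mu\Big)\ln\Big(1+\frac\lambda\mu\Big).$$

In the part proportional to $1/\lambda$, we first integrate over whichever of $s_\pm$ is absent from $\lambda$. The prefactor cancels, leaving polynomials times logarithms.

In the part proportional to $1/\mu$, we set $s_2=vs_1$ and integrate over $s_1$. For $f$ of degree $j$ this leaves $\int_0^1dv\,f(1,v)[b_j(v)-b_j(-v)]$, where

$$b_j(v)=\frac2{1+v}\Big[\psi_j\Big(\frac{3v-1}4\Big)-\psi_j\Big(-\frac{1+v}4\Big)\Big]-\frac4{1-v^2}\,\psi_j\Big(-\frac{(1-v)^2}4\Big)$$

and $\psi_j(a)=\int_0^1ds\,s^j\ln(1+as)$. With $\Lambda'=2\Lambda+l_3^2-2l_2l_3$, the results are:

| $f$ | $1/\lambda$ part | $1/\mu$ part | $W[f]$ |
|---|---|---|---|
| $1$ | $16l_2-9l_3-1$ | $\Lambda'-\zeta_2+10l_2-6l_3+1$ | 0.314084 |
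| $s_+$ | $\frac{58}3l_2-\frac{27}2l_3+\frac74$ | $-\zeta_2-l_2+\frac92l_3-\frac{29}{12}$ | 0.508587 |
| $s_-$ | $\frac{58}3l_2-9l_3-\frac72$ | $\Lambda'-\frac43l_2-\frac32l_3+\frac{13}6$ | 0.024262 |

Inserting these values in Eq. (A4), with $W[s_2]=\frac12(W[s_+]-W[s_-])$, gives Eq. (3.7).

## APPENDIX C: THE FIXED-POINT VALUE OF $\rho$

In equilibrium, the fluctuation-dissipation theorem gives the inverse response at zero momentum as $\lambda[1+D(\lambda)]$. Here $D(\lambda)$ is the Laplace transform of the noise kernel. We differentiate $-\Gamma_2$ twice with respect to $\tilde\sigma$ and use the equilibrium propagator $C_x=e^{-x|t-s|}/x$.

Let $a=\lambda+2x$, $b=\lambda+2y$ and $e=\lambda+E$. The four diagrams give

$$\begin{aligned}D_2=\Big\langle\frac1{xyy'}\Big\{&\frac{g^2}{6e}-gw\Big[\frac1a+\frac x{ae}\Big]+\frac{w^2E}2\Big[\frac{a+x}{xa^2}+\frac x{a^2e}\Big]\\&+w^2\Big[\frac1a+\frac1b+\frac1{2e}-\frac\lambda{ab}-\frac{\lambda(a+b-\lambda)}{2abe}\Big]\Big\}\Big\rangle .\end{aligned}$$

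The terms proportional to $\lambda$ are finite. In the first $w^2$ bracket, the term $Y(a+x)/(x^2yy'a^2)$ contains a scaleless integral and vanishes.

We choose units in which $(2/\lambda)^\delta\,\Gamma(1+\delta)=1$. The one-loop term is then $w/[2\delta(1-\delta)]$, and the required poles are

$$\Big\langle\frac1{xyy'a}\Big\rangle=\frac{1+3\delta}{4\delta^2},\quad\Big\langle\frac1{yy'a^2}\Big\rangle=\frac{1+\delta}{8\delta^2},\quad\Big\langle\frac1{xyy'e}\Big\rangle=2\Big\langle\frac1{yy'ae}\Big\rangle=\frac L\epsilon .$$

Hence, up to finite terms,

$$D_2=\frac{Lu^2}{12\delta}+uw\Big[\frac{L-3}{4\delta}-\frac1{4\delta^2}\Big]+\frac{(L-1)w^2}{4\delta}.$$

After inserting Eq. (2.2), the multiplicative divergence of $1+D$ is

$$1+\frac1\epsilon\Big[w+\frac L6u^2+\frac{L-1}2uw+\frac L2w^2\Big]+\frac{w(u+w)}{\epsilon^2}.$$

The double pole is the one required by the renormalization group. Restoring the dependence on $\rho$ in the one-loop term, the simple pole gives

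$$z-2+\eta=\frac{2w}{1+\rho}+\frac L3u^2+(L-1)uw+Lw^2,\qquad\eta=\frac{u^2}6 .$$

At a fixed point with finite $\rho^*$, both fields have the same dynamic exponent, $z=2+\alpha/\nu=2+w^*+O(\epsilon^3)$ [11,12,17]. Setting $u=w=\epsilon/3$ in the two-loop terms gives the last relation of Eq. (2.3).
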